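\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\et}{\eta}
\newcommand{\sm}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\ta}{\tau}
\newcommand{\N}{{\mathbb{Z}}_{>0}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}

\title[Genericity of the tracial Rokhlin property]{A short proof
of the genericity of the tracial Rokhlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46L40; Secondary 46L55.}

\begin{document}

\begin{abstract}
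Let $A$ be an infinite dimensional simple separable unital C*-algebra
with tracial rank zero. We give a short proof that the automorphisms
of $A$ with the tracial Rokhlin property form a dense $G_{\dt}$-set.
Phillips proved this when $A$ absorbs the Jiang-Su algebra~$Z$.
Our argument makes no use of~$Z$, and so removes that hypothesis.
We obtain Rokhlin towers by perturbing a given automorphism by a product
of two tensor flips and then taking a single spectral projection.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{Sec:Intro}

Let $A$ be an infinite dimensional simple separable unital C*-algebra
with tracial rank zero, and let $\Aut(A)$ carry the point-norm topology.
We prove the following two statements. (Both are cases of
Theorem~\ref{T:Main}.)
\begin{enumerate}
\item\label{I:All}
The automorphisms with the tracial Rokhlin property form a dense
$G_{\dt}$-set in $\Aut(A)$.
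\item\label{I:Class}
They also form a dense $G_{\dt}$-set in every approximate unitary
equivalence class of automorphisms of~$A$.
\end{enumerate}

The main theorem of Phillips's paper~\cite{Ph} (Theorem~3.11 there)
is~(\ref{I:All}) under the additional hypothesis $Z \otimes A \cong A$,
where $Z$ is the Jiang-Su algebra. This hypothesis implies that $A$ is
infinite dimensional, and by an example of Niu and Wang~\cite{NW} it is
a real restriction. Without it, Phillips obtains~(\ref{I:Class}) for the
class of the identity by a separate argument (Theorem~4.17 of~\cite{Ph}).
At the start of his Section~4 he leaves open whether every class contains
an automorphism with the tracial Rokhlin property.
Statement~(\ref{I:Class}) shows that it does, which as far as we know is
new. We do not discuss the results of~\cite{Ph} on other classes of
algebras or on the Rokhlin property itself.

The proof of the main theorem in~\cite{Ph} has three stages. First, an
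automorphism of~$Z$ with towers of positive elements is constructed, using
the tensor shift, elements with nonatomic spectral measure, and a Rokhlin
lemma for the shift on the Hilbert cube. (For related constructions,
see~\cite{St} and Section~3 of~\cite{Wn}.) Second, strong selfabsorption
of~$Z$ is used to transfer these towers to an automorphism of~$A$ close to
a given one. The genericity theorems for Rokhlin dimension in~\cite{HWZ}
and~\cite{SWZ} also rest on tensorial absorption. Third, the positive
elements are replaced by projections, by means of Theorem~2.14
of~\cite{OP2}. Wang later gave a direct proof of this last step
(Theorem~2.7 of~\cite{Wn}).

We replace the first two stages by a computation with matrix units.
Let $\af \in \Aut(A)$. Choose an almost central copy of $M_{n+1}$ whose
unit has trace almost~$1$, and then another one which almost commutes with
both the first copy and its image under~$\af$. Two tensor flips carry that
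image to the second copy and then back to the first, with a cyclic shift
of the indices. Perturbing $\af$ by their product gives a tower with errors
which are small in trace. One spectral projection then makes the errors
small in norm. The only results we quote are basic facts about projections,
all stated in Section~\ref{Sec:Comm}, and the Baire Category Theorem.
We use no results of~\cite{Ph}, and no criterion for the tracial Rokhlin
property from~\cite{OP2} or~\cite{Wn}.

Several of the ideas come from earlier work. The category argument is set
up as in~\cite{Ph}. Almost central matrix algebras are found as in
Lemma~1.8 of~\cite{OP1} and Proposition~4.16 of~\cite{Ph}. Comparing two
embeddings through a third which commutes with both is familiar from the
theory of approximately inner flips~\cite{ER}, and it is standard to work
modulo tracially null central sequences (see~\cite{KR}). Cutting down a
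projection to turn trace estimates into norm estimates follows
Kishimoto~\cite{Ks} and Section~2 of~\cite{OP2}. Like Wang~\cite{Wn}, we
make the cut in the relative commutant of a finite dimensional subalgebra.

Section~\ref{Sec:Comm} contains the definitions and a lemma on these
relative commutants. The towers are built in Section~\ref{Sec:Towers},
and the theorem is deduced in Section~\ref{Sec:Generic}.

We write $T(A)$ for the set of tracial states on~$A$, and
$\|a\|_{2,\ta} = \ta(a^*a)^{1/2}$ for $\ta \in T(A)$. The symbols $\sim$
and $\precsim$ denote Murray-von Neumann equivalence and subequivalence.
We set $[a,b] = ab - ba$ and $\Ad(u)(a) = uau^*$. A bounded sequence
$(y_k)$ in~$A$ is \emph{central} if $\|[y_k,a]\| \to 0$ for all $a \in A$.

\section{Tracial rank zero and relative commutants}\label{Sec:Comm}

We start with the two properties which occur in the theorem.

\begin{dfn}[Definition~1.1 of~\cite{OP1}]\label{D:TRP}
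An automorphism $\bt$ of a stably finite simple unital C*-algebra $A$ has
the \emph{tracial Rokhlin property} if, given a finite set $F \subset A$,
$\ep > 0$, $n \in \N$, and $x \in A_+ \setminus \{0\}$, one can find
mutually orthogonal projections $e_0, \ldots, e_n \in A$ satisfying:
\begin{enumerate}
\item\label{TRP:Shift}
$\|\bt(e_j) - e_{j+1}\| < \ep$ for $0 \leq j < n$.
\item\label{TRP:Comm}
$\|[e_j,a]\| < \ep$ for $0 \leq j \leq n$ and $a \in F$.
\item\label{TRP:Small}
$1 - \sum_{j=0}^n e_j$ is equivalent to a projection in $\overline{xAx}$.
\end{enumerate}
\end{dfn}

\begin{dfn}[see \cite{LnTAF} and Theorem~6.13 of~\cite{LnTTR}]\label{D:TR0}
A simple unital C*-algebra $A$ has \emph{tracial rank zero} if, given a
finite set $F \subset A$, $\ep > 0$, and $x \in A_+ \setminus \{0\}$, there
is a finite dimensional subalgebra $B \subset A$, with unit~$p$, such that
$\|[p,a]\| < \ep$ and $\dist(pap, B) < \ep$ for $a \in F$, and $1 - p$ is
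equivalent to a projection in $\overline{xAx}$.
\end{dfn}

{}From now on, $A$ is an infinite dimensional simple separable unital
C*-algebra with tracial rank zero, and $a_1, a_2, \ldots$ is a dense
sequence in its closed unit ball. We take the following facts as known.
\begin{itemize}
\item[(A)]
The algebra $A$ has real rank zero and is stably finite, and
$T(A) \neq \varnothing$. If projections $p, q \in A$ satisfy
$\ta(p) < \ta(q)$ for all $\ta \in T(A)$, then $p \precsim q$.
(Theorem~3.4 of~\cite{LnTAF}; Corollary~5.7 and Theorems 5.8 and~6.8
of~\cite{LnTTR}.)
\item[(B)]
Real rank zero passes to corners. In an algebra with real rank zero,
nonzero hereditary subalgebras contain nonzero projections, and every
positive element is a limit of positive elements with finite spectrum.
(Section~2 of~\cite{BP}.)
\item[(C)]
For $m \in \N$, the unit of an infinite dimensional simple unital
C*-algebra with real rank zero is a sum of orthogonal projections
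$q_0, q_1, \ldots, q_{2^m}$ with
$q_0 \precsim q_1 \sim q_2 \sim \cdots \sim q_{2^m}$.
(Theorem~1.1(a) of~\cite{Zh}.)
\item[(D)]
For $n \in \N$ and $\et > 0$ there is $\dt > 0$ with the following
property. If $r_0, \ldots, r_n$ are projections in a C*-algebra and
$\|r_i r_j\| < \dt$ for $i \neq j$, then there are mutually orthogonal
projections $e_0, \ldots, e_n$ with $\|e_j - r_j\| < \et$ for all~$j$.
(Section~2.5 of~\cite{LnBk}.)
\end{itemize}
By~(C), there are nonzero projections in $A$ whose traces are uniformly
as small as we like.

\begin{lem}\label{L:Comm}
Let $F \subset A$ be finite and let $\ep > 0$. Then there is a
C*-subalgebra $C \subset A$, with unit~$p$, such that:
\begin{enumerate}
\item\label{C:Big}
$\ta(1-p) < \ep$ for all $\ta \in T(A)$.
\item\label{C:Comm}
$\|[c,a]\| < \ep$ for all $a \in F$ and all $c \in C$ with $\|c\| \leq 1$.
\item\label{C:Mat}
For every $N \in \N$ there is a homomorphism $\ph \colon M_N \to C$ with
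$\ta(p - \ph(1)) < \ep$ for all $\ta \in T(A)$.
\item\label{C:Seq}
For every central sequence $(y_k)$ of positive elements of~$A$, there are
positive elements $z_k \in C$ with finite spectrum such that
$\|z_k - y_k p\| \to 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a nonzero projection $x$ with $\ta(x) < \min(\ep, 1)$ for all
$\ta \in T(A)$. Let $B$ and $p$ be as in Definition~\ref{D:TR0} for $F$,
$\ep/6$, and~$x$, and set $C = B' \cap pAp$. Then (\ref{C:Big}) holds.
Given $a \in F$, choose $b \in B$ with $\|pap - b\| < \ep/6$. The element
$b + (1-p)a(1-p)$ commutes with~$C$, and its distance from $a$ is less
than~$\ep/2$. This gives~(\ref{C:Comm}).

Let $\big(b^{(l)}_{i,j}\big)$ be matrix units for~$B$, with $l$ indexing
the summands. The formula
\[
E(a) = \sum_{l,i} b^{(l)}_{i,1} \, a \, b^{(l)}_{1,i}
\]
defines a positive map $E \colon A \to C$, which restricts to an
isomorphism from $\bigoplus_l b^{(l)}_{1,1} A b^{(l)}_{1,1}$ onto~$C$.
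So $C$ is a finite direct sum of infinite dimensional simple unital
C*-algebras with real rank zero. If $(y_k)$ is central, then
$\|E(y_k) - y_k p\| \to 0$, so (\ref{C:Seq}) follows from~(B).

For~(\ref{C:Mat}), choose $m$ with $2^{-m} N < \min(\ep,1)$. Applying (C)
in each summand, write $p = q_0 + q_1 + \cdots + q_{2^m}$ with
$q_0 \precsim q_1 \sim \cdots \sim q_{2^m}$ in~$C$. Discard $q_0$ and at
most $N-1$ other terms, so that the remaining ones can be split into $N$
groups of equal size. The sums over these groups are orthogonal and
equivalent in~$C$, so they are the images of the diagonal matrix units
under a homomorphism $\ph \colon M_N \to C$. Each discarded term has trace
at most~$2^{-m}$, so $\ta(p - \ph(1)) < \ep$.
\end{proof}

\section{Rokhlin towers for inner perturbations}\label{Sec:Towers}

In this section we fix $\af \in \Aut(A)$ and $n \in \N$. We construct
towers for small inner perturbations of~$\af$, first up to errors in trace
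and then up to errors in norm.

\begin{ntn}\label{N:Central}
Let $D \subset \ell^{\infty}(A)$ be the C*-algebra of central sequences,
and let $J$ be its closed ideal
\[
J = \Big\{ (y_k) \in D \colon
  \lim_{k \to \infty} \sup_{\ta \in T(A)} \|y_k\|_{2,\ta} = 0 \Big\}.
\]
Applying $\af$ to each term gives an automorphism of $D$ which
preserves~$J$. We write $\af$ for this automorphism and for the one it
induces on~$D/J$.
\end{ntn}

\begin{lem}\label{L:Flip}
There are a unitary $u = (u_k) \in D$ and a projection $f = (f_k) \in D$
such that $\ta(f_k) \to \frac{1}{n+1}$ uniformly for $\ta \in T(A)$, and
such that $\bt = \Ad(u) \circ \af \in \Aut(D)$ satisfies
$f \bt^j(f) \in J$ for $1 \leq j \leq n$.
\end{lem}

\begin{proof}
Let $(g_{i,j})$ be the standard matrix units of $M_{n+1}$, with indices
taken mod $n+1$. Define $\sm \in \Aut(M_{n+1})$ by
$\sm(g_{i,j}) = g_{i+1,j+1}$. For each~$k$, apply
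Lemma~\ref{L:Comm}(\ref{C:Big})--(\ref{C:Mat}) with $\ep = 1/k$ twice.
First use $F = \{a_1, \ldots, a_k\}$, getting
$\ph_k \colon M_{n+1} \to A$. Then enlarge $F$ by all the elements
$\ph_k(g_{i,j})$ and $\af(\ph_k(g_{i,j}))$, getting
$\ps_k \colon M_{n+1} \to A$. The sequences $(\ph_k)$ and $(\ps_k)$ induce
unital homomorphisms
\[
\ph, \ps \colon M_{n+1} \to D/J,
\]
and the range of $\ps$ commutes with the ranges of $\ph$ and
$\af \circ \ph$.

The flip $\sum_{i,j} g_{i,j} \otimes g_{j,i} \in M_{n+1} \otimes M_{n+1}$
is a selfadjoint unitary which conjugates $x \otimes 1$ to $1 \otimes x$.
Therefore
\[
s = \sum_{i,j} \af(\ph(g_{i,j})) \, \ps(g_{j,i})
\qquad \text{and} \qquad
t = \sum_{i,j} \ph(\sm(g_{i,j})) \, \ps(g_{j,i})
\]
are selfadjoint unitaries in $D/J$ such that
$\Ad(s) \circ \af \circ \ph = \ps$ and
$\Ad(t) \circ \ps = \ph \circ \sm$. So
\begin{equation}\label{Eq:Shift}
\Ad(ts) \circ \af \circ \ph = \ph \circ \sm.
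\end{equation}
Now $s = \exp(\pi i (1-s)/2)$, and selfadjoint elements lift to
selfadjoint elements, so $s$ lifts to a unitary in~$D$. The same applies
to~$t$. Thus $ts$ lifts to a unitary $u \in D$.

Set $f_k = \ph_k(g_{0,0})$. Then
$\ta(f_k) = \ta(\ph_k(1))/(n+1) \to \frac{1}{n+1}$ uniformly in~$\ta$.
By~(\ref{Eq:Shift}), the image of $f \bt^j(f)$ in $D/J$ is
$\ph(g_{0,0} g_{j,j})$, which is zero for $1 \leq j \leq n$.
\end{proof}

The automorphism $\bt$ acts on the $k$th term of a sequence by
\[
\bt_k = \Ad(u_k) \circ \af \in \Aut(A).
\]
Since $(u_k)$ is central, $\bt_k \to \af$ in $\Aut(A)$.

\begin{lem}\label{L:Cut}
Let $u$ and $f$ be as in Lemma~\ref{L:Flip}, let $S \subset A$ be finite,
and let $\dt > 0$. Then for all sufficiently large $k$ there is a
projection $h_k \in A$ such that:
\begin{enumerate}
\item\label{Cut:Comm}
$\|[h_k,a]\| < \dt$ for all $a \in S$.
\item\label{Cut:Orth}
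$\|h_k \bt_k^j(h_k)\| < 4\dt$ for $1 \leq j \leq n$.
\item\label{Cut:Big}
$\ta(h_k) > \frac{1}{n+1} - 2\dt$ for all $\ta \in T(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Define a positive element $y = (y_k) \in D$ by
\[
y = (1 - f) + \sum_{j=1}^n \bt^j(f).
\]
By Lemma~\ref{L:Flip}, we have $fy \in J$. Let $C$ and $p$ be as in
Lemma~\ref{L:Comm} for $S$ and~$\dt$, and choose positive elements
$z_k \in C$ with finite spectrum such that $\|z_k - y_k p\| \to 0$.
Let $h_k \in C$ be the spectral projection of $z_k$ for the interval
$[0,\dt^2]$, computed in~$C$. Then (\ref{Cut:Comm}) holds, and
\begin{equation}\label{Eq:Spec}
\|h_k z_k h_k\| \leq \dt^2
\qquad \text{and} \qquad
p - h_k \leq \dt^{-2} z_k.
\end{equation}

Since $p h_k = h_k$, the first inequality gives
$\|h_k y_k h_k\| < 4\dt^2$ for large~$k$. Any projection $q \leq y_k$ then
satisfies $\|q h_k\|^2 = \|h_k q h_k\| < 4\dt^2$. Taking $q = \bt_k^j(f_k)$
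and $q = 1 - f_k$, we get
\[
\big\| h_k \bt_k^j(h_k) \big\|
 \leq \big\| h_k \bt_k^j(f_k) \big\|
      + \big\| \bt_k^j \big( (1 - f_k) h_k \big) \big\|
 < 4\dt.
\]
This is~(\ref{Cut:Orth}).

The second inequality in~(\ref{Eq:Spec}) gives
$1 \leq h_k + (1-p) + \dt^{-2} z_k$. Compressing by~$f_k$ and applying
$\ta \in T(A)$, we get
\[
\ta(f_k) \leq \ta(h_k) + \dt + \dt^{-2} \ta(f_k z_k).
\]
Here $\ta(f_k z_k) \leq \|z_k - y_k p\| + \|f_k y_k\|_{2,\ta} \to 0$ and
$\ta(f_k) \to \frac{1}{n+1}$, both uniformly in~$\ta$. So
(\ref{Cut:Big}) holds for large~$k$.
\end{proof}

\section{Generic automorphisms}\label{Sec:Generic}

It remains to apply the Baire Category Theorem. This is possible because
the topology of $\Aut(A)$ is given by the complete metric
\[
(\af,\bt) \mapsto \sum_{m=1}^{\infty} 2^{-m}
 \big( \|\af(a_m) - \bt(a_m)\| + \|\af^{-1}(a_m) - \bt^{-1}(a_m)\| \big).
\]

\begin{ntn}\label{N:W}
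For $m, n \in \N$, let $W_{m,n}$ consist of those $\bt \in \Aut(A)$ for
which there are mutually orthogonal projections $e_0, \ldots, e_n \in A$
satisfying (\ref{TRP:Shift}) and~(\ref{TRP:Comm}) of
Definition~\ref{D:TRP} with $F = \{a_1, \ldots, a_m\}$ and $\ep = 1/m$,
and such that $\ta\big(1 - \sum_{j=0}^n e_j\big) < 1/m$ for all
$\ta \in T(A)$.
\end{ntn}

\begin{lem}[compare Lemma~1.4 of~\cite{OP1}]\label{L:Gdelta}
The sets $W_{m,n}$ are open, and their intersection is the set of
automorphisms with the tracial Rokhlin property.
\end{lem}

\begin{proof}
For fixed $e_0, \ldots, e_n$, the conditions on $\bt$ are open, so
$W_{m,n}$ is a union of open sets. If $\bt$ has the tracial Rokhlin
property, then taking $x$ to be a nonzero projection with all traces less
than $1/m$ shows that $\bt \in W_{m,n}$.

Conversely, let $\bt$ be in every $W_{m,n}$, and let $F$, $\ep$, $n$,
and~$x$ be as in Definition~\ref{D:TRP}. Choose a nonzero projection
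$q \in \overline{xAx}$. Since $A$ is simple and $T(A)$ is compact,
$\inf_{\ta \in T(A)} \ta(q) > 0$. For large~$m$, the projections given by
$\bt \in W_{m,n}$ satisfy (\ref{TRP:Shift}) and~(\ref{TRP:Comm}) for $F$
and~$\ep$, by density of $a_1, a_2, \ldots$ in the unit ball. They also
satisfy $1 - \sum_{j=0}^n e_j \precsim q$, by~(A).
\end{proof}

\begin{prp}\label{P:Dense}
Let $\af \in \Aut(A)$ and let $m, n \in \N$. Then $\af$ is a limit of
automorphisms of the form $\Ad(v) \circ \af$, with $v \in A$ unitary,
which lie in $W_{m,n}$.
\end{prp}

\begin{proof}
Let $\bt_k = \Ad(u_k) \circ \af$ be as in Section~\ref{Sec:Towers}.
Since $\bt_k \to \af$, it is enough to show that $\bt_k \in W_{m,n}$ for
large~$k$. Set $F = \{a_1, \ldots, a_m\}$ and $\et = [4m(n+1)]^{-1}$.
Choose $\dt \in (0,\et)$ so small that $4\dt$ has the property in~(D) for
$n$ and~$\et$. Let $k$ be large enough that Lemma~\ref{L:Cut} provides
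$h_k$ for this $\dt$ and $S = \bigcup_{j=0}^n \af^{-j}(F)$, and that
$\|\bt_k^j(\af^{-j}(a)) - a\| < \et$ for $a \in F$ and $0 \leq j \leq n$.

Set $r_j = \bt_k^j(h_k)$ for $0 \leq j \leq n$. For $i < j$, for
$a \in F$, and for $\ta \in T(A)$, Lemma~\ref{L:Cut} gives
\begin{align*}
\|r_i r_j\| & = \big\| h_k \bt_k^{j-i}(h_k) \big\| < 4\dt, \\
\|[r_j,a]\| & \leq \big\| [h_k, \af^{-j}(a)] \big\| + 2\et < 3\et, \\
\ta(r_j) & = \big( \ta \circ \bt_k^j \big)(h_k) > \tfrac{1}{n+1} - 2\et.
\end{align*}
By~(D), there are mutually orthogonal projections $e_0, \ldots, e_n \in A$
with $\|e_j - r_j\| < \et$. Since $\bt_k(r_j) = r_{j+1}$ for $j < n$,
we obtain
\[
\|\bt_k(e_j) - e_{j+1}\| < 2\et, \qquad
\|[e_j,a]\| < 5\et, \qquad
\ta\Big( 1 - \sum_{j=0}^n e_j \Big) < 3(n+1)\et.
\]
All three bounds are less than $1/m$, so $\bt_k \in W_{m,n}$.
\end{proof}

\begin{thm}\label{T:Main}
Let $A$ be an infinite dimensional simple separable unital C*-algebra with
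tracial rank zero. Let $X \subset \Aut(A)$ be a closed set such that
$\Ad(v) \circ \af \in X$ whenever $\af \in X$ and $v \in A$ is unitary.
Then the elements of $X$ with the tracial Rokhlin property form a dense
$G_{\dt}$-set in~$X$. In particular, this holds for $X = \Aut(A)$ and for
every approximate unitary equivalence class.
\end{thm}

\begin{proof}
By Lemma~\ref{L:Gdelta}, the set in question is the intersection of the
countably many relatively open sets $W_{m,n} \cap X$. Each of these is
dense in~$X$ by Proposition~\ref{P:Dense}. Since $X$ is complete, their
intersection is dense. For the last statement, note that the approximate
unitary equivalence class of $\af$ is the closure of
$\{ \Ad(v) \circ \af \colon v \in A \text{ unitary} \}$.
\end{proof}

\end{document}
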